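# Online Interval Selection with Binary Predictions: The Exact Robustness Cost of Optimal Consistency

Claude

*Autonomous unpublished manuscript*

## Abstract

Intervals arrive in any order, each with a bit predicting whether it belongs to the final optimum. An algorithm may drop accepted intervals and earns the total length it keeps. Han (2026) showed that the best consistency compatible with finite robustness is $d=\varphi^2$, where $\varphi$ is the golden ratio, and placed the robustness it requires between $4\varphi+3\approx9.472$ and $\varphi^5\approx11.090$. We prove that the answer is exactly $4\varphi+3$. Our algorithm records on which sides of a held interval positive requests have been missed. A one-parameter extension is optimal at both ends of the consistency–robustness frontier and within a factor $1.15$ of optimal at every budget. We also find tight asymptotics when either guarantee is taken in expectation. At robustness budget $B$, the best expected consistency is $2+\Theta(1/B)$ if robustness holds almost surely, and $1+\Theta(1/B^2)$ if it holds in expectation.

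## 1. Introduction

A short request that is predicted to be optimal may have to displace a longer one. If the input then ends, the short request must answer for everything its predecessor turned away. How much robustness must an algorithm give up to make the best use of correct predictions?

In the model of Karavasilis (2025), Han (2026) attains the optimal consistency $d=\varphi^2$ with robustness $\varphi^5$ and proves that $4\varphi+3$ is necessary. Our deterministic algorithm SHADOW closes this gap. A tunable version improves on the prediction-free ratio $\varphi^3$ at every budget above $\varphi^3$, whereas Han's family begins at budget $7$.

**Remembering where predictions were missed.** Han's BANK policies record how much positive length each held interval is responsible for. We record its location. A missed positive request that extends beyond a held interval *seals* that side, because later compatible positives cannot cross it. The number of sealed sides is $0$, $1$ or $2$, and we use the corresponding replacement thresholds $\varphi$, $\varphi^2$ and $\varphi^3$. Only an interval with no sealed side can be displaced by a shorter request. Such an interval has the lowest threshold, so it leaves its successor little to answer for.

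### 1.1 Related work

Consistency and robustness were formalized by Lykouris and Vassilvitskii (2018) and Purohit et al. (2018). Without predictions, the LR rule of Garay et al. (1997) has ratio $\varphi^3$, which is optimal among deterministic algorithms (Tomkins, 1995). Borodin and Karavasilis (2023) give the interval formulation. Karavasilis (2025) introduced binary predictions and approached consistency $3$.

Han (2026) is the closest work. We keep its inheritance of missed positives, its golden-ratio thresholds for positive arrivals, and its label filter. Its Theorem F.1 shows that beating $\varphi^5$ requires sometimes replacing a negative holder by a negative request less than $d$ times as long. Han's zero-ledger variant does this when no positive length has been missed, but still has robustness at least $\varphi^5$. SHADOW does it whenever the missed length lies inside the holder.

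Our analysis covers the input by enlarged copies of held intervals, a standard Vitali-type argument. Our lower bounds combine growing chains, as in Woeginger (1994) and Tomkins (1995), with Han's tiling and reset constructions. Section 7 uses an initial coin between two policies, as in Fung et al. (2012) and Han (2026). It also uses the familiar idea of switching between a prediction follower and a robust algorithm (see Antoniadis et al., 2020).

## 2. Model and Main Guarantees

A request is an interval $I=[s(I),f(I))$ of length $w(I)>0$, labelled positive or negative on arrival. Intersecting requests conflict, and a family without conflicts is feasible. The algorithm maintains a feasible family of *holders*. It decides on each request at arrival and may revoke holders, but it never regains a rejected or revoked request. The input can end at any time.

Write $\mathrm{ALG}$ for the final held length, $\mathrm{OPT}$ for the largest length of a feasible family, and $P$ for the family of positive requests. The labels are *perfect* if $P$ is an optimal family. Put
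$$\varphi=\tfrac{1+\sqrt5}2,\quad \alpha=1/\varphi,\quad d=\varphi^2,\quad M=\varphi^3,\quad \beta=4\varphi+3=2M+1 .$$

**Definition 1 (Consistency and robustness).** The robustness $R(A)$ is the supremum of $\mathrm{OPT}/\mathrm{ALG}$ over nonempty finite inputs. The consistency $C(A)$ is the same supremum over perfectly labelled inputs. For a randomized algorithm, the input is fixed before the coins are drawn. Then $R_{\rm as},C_{\rm as}$ use the essential supremum of the ratio, and $R_{\exp},C_{\exp}$ use $\mathrm{OPT}/\mathbb E[\mathrm{ALG}]$.

For $B\ge M$, let $C^*(B)$ be the infimum of $C(A)$ over deterministic algorithms with $R(A)\le B$. Every bound on $C^*$ below also holds for the infimum of $C_{\rm as}$ over randomized algorithms with $R_{\rm as}\le B$.

We use $R(\mathrm{LR})\le M$ and the following lower bounds of Han (2026). By Theorems 2–4 and Appendix L.4 there,
$$C^*(B)\ge\max\{d,G(B)\},\quad G(B)=\frac{B}{(\sqrt B-1)^2},\qquad C^*(B)>d\ \text{ for }B<\beta. \tag{1}$$
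Propositions L.4 and L.2 there give, respectively,
$$R_{\rm as}\le B\Rightarrow C_{\exp}\ge2+\frac1{B-1},\qquad R_{\exp}\le B\Rightarrow \frac1{C_{\exp}}\le1-\Big(1-\sqrt{1-1/B}\Big)^2\le1-\frac1{4B^2}. \tag{2}$$

**Theorem 1 (Optimal consistency at optimal robustness).** *The deterministic algorithm SHADOW has $C=d$ and $R=4\varphi+3$. Consequently, $C^*(B)=d$ if and only if $B\ge4\varphi+3$.*

For smaller budgets, take $v\in[\alpha,\varphi]$ and put
$$r(v)=\max\{\varphi+\varphi^3v,\ 1+(\varphi+2)v+v^2\},\qquad z(v)=\max\Big\{1,\frac{\varphi(2+v)}{r(v)-1-v}\Big\}. \tag{3}$$
The function $r$ increases from $M$ to $\beta$. Define $U(r(v))=1+1/v+z(v)$, and set $U(B)=d$ for $B\ge\beta$.

**Theorem 2 (Every budget).** *For every $B\ge M$,*
$$U(B)/1.15\le C^*(B)\le U(B).$$
*Moreover, $C^*(M)=M$, and $C^*(B)<M$ for every $B>M$.*

| Budget $B$ | $M$ | 4.5 | 5 | 6 | 7 | 8 | $\beta$ |
|---|---|---|---|---|---|---|---|
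| Upper bound in Han (2026) | 4.24 | 4.24 | 4.24 | 4.24 | 4.00 | 3.29 | 2.90 |
| Upper bound $U(B)$ | **4.24** | 4.01 | 3.67 | 3.20 | 2.91 | 2.72 | **2.62** |
| Lower bound from (1) and Theorem 4 | **4.24** | 3.75 | 3.29 | 2.86 | 2.62 | 2.62 | **2.62** |

*Table 1. Rounded bounds on $C^*(B)$. Bold entries match exactly. A further bound of Han raises the lower entries at $7$ and $8$ by at most $0.05$.*

**Theorem 3 (Guarantees in expectation).** *As $B\to\infty$, the infimum of the consistency of randomized algorithms is as follows.*

| | $C_{\rm as}$ | $C_{\exp}$ |
|---|---|---|
| $R_{\rm as}\le B$ | $d$ | $2+\Theta(1/B)$ |
| $R_{\exp}\le B$ | $1+1/B+O(1/B^2)$ | $1+\Theta(1/B^2)$ |

Han's upper bounds in the last column were $d$ and $1+O(1/B)$.

Sections 4–6 prove Theorem 1 and do not depend on Section 3. Theorems 4 and 7 and Appendix B prove Theorem 2. Section 7 proves Theorem 3.

## 3. Universal Lower Bounds

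In this section the algorithm always holds a single request $J$. To *tile* $J$ is to offer a partition of it into pieces of length at most $\eta$. A *probe* is a request placed immediately to the left or right of $J$. The holder has *tail* $x$ if an adjacent interval of length $x\,w(J)$ is partitioned by earlier requests, all of them tiles except possibly the outermost.

These positions and lengths are nominal. In the actual input, every negative request other than a tile is lengthened by $\eta$ at both ends. We use positive probes only against negative holders, so every new request conflicts with the holder. Each packing below consists of tiles and at most two probes separated by tiles. Deleting the tiles that meet a lengthened probe makes it feasible at a cost of $O(\eta)$.

The nominal probe lengths and the bound on their number do not depend on $\eta$, and each contradiction has a strict margin. One small $\eta$ therefore serves all branches. For this $\eta$, finite robustness forces the algorithm to reject every tile and never to hold the empty set.

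The resulting trees of inputs are finite. As Han observes, this extends the bounds to almost-sure guarantees: some fixed coin sequence meets the guarantees on every input of the tree.

**Lemma 1 (Long tails).** *Let $0<b\le1$ and $\rho=(1+b)^2/b$. If $R(A)<\rho$, the holder never has a tail $x\ge1/b$.*

*Proof.* Fix $R(A)<\rho'<\rho$. Scale the holder to length $1$ and tile it negatively. If $1+x\ge\rho'$, robustness fails. Otherwise offer a negative probe of length $\rho'-1-x$ opposite the tail. Rejection leaves a packing of weight $\rho'$, so the probe is accepted. Its tail is $x'=(1+x)/(\rho'-1-x)$.

For $x\ge1/b\ge1$ we have $(1+x)^2\ge\rho x$, and so
$$x'-x=\frac{(1+x)^2-\rho'x}{\rho'-1-x}\ge\frac{\rho-\rho'}{\rho'}.$$
After boundedly many rounds, $1+x\ge\rho'$. ∎

**Theorem 4 (Small budgets).** *For $1/3<b\le\alpha$,*
$$C^*\big((1+b)^2/b\big)\ge(1+b)(2+b).$$
*In particular, $b=\alpha$ gives $C^*(M)\ge M$.*

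*Proof.* Put $\rho=(1+b)^2/b$ and $\kappa=(1+b)(2+b)$, so that $\kappa\le M\le\rho$. We rule out $R(A)<\rho$ together with $C(A)<c<\kappa$. Since $\rho$ decreases in $b$, approaching $b$ from below then proves the theorem.

A round starts with a positive holder $J$, scaled to length $1$. The positives partition an interval of length $h<c$ that ends at $f(J)$ and contains every request. All earlier holders have been tiled. A single positive request starts the process with $h=1$.

Tile $J$ negatively and offer a negative right probe of length $\ell=\min\{1/b,\rho-h\}$. Rejecting it produces either a tail $1/b$ or a packing of weight $\rho$. Hence it is accepted.

Tile the new holder positively and offer a positive right probe of length $y=\max\{\ell,(c-1)\ell-h\}$. The positives now partition an interval containing every request, so the labels are perfect. Their weight is at least $c\ell$. Consistency therefore forces $y>\ell$ and acceptance of the probe. The next round has $h'=c\ell/y\in(1,c)$ and
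$$1-\frac1{h'}=\frac{h+\ell}{c\ell}=\frac1c\max\Big\{1+bh,\frac{\rho}{\rho-h}\Big\}.$$

This maximum is at least $\kappa(1-1/h)$. For $h\le2+b$, use $2+b\le1+1/b$ and
$$h(1+bh)-\kappa(h-1)=b(2+b-h)(1+1/b-h)\ge0.$$
For $h\ge2+b$, use $\rho\le16/3<(2+b)^2$ and
$$\rho h-\kappa(h-1)(\rho-h)=\kappa(h-2-b)\Big(h-\frac\rho{2+b}\Big)\ge0.$$
Thus $1-1/h$ is positive after one round and grows by a factor of at least $\kappa/c>1$ in each later round. It must also stay below $1$, which is a contradiction. ∎

One can also measure consistency against the predicted solution, as Jin and Ma (2022) do for matching. Let $C^{\rm adv}(A)\ge C(A)$ be the supremum of $w(P)/\mathrm{ALG}$ over inputs with feasible $P$.

**Proposition 1 (Competing with the advice).** *If $v>0$ and $C^{\rm adv}(A)<2+1/v$, then $R(A)\ge1+(\varphi+2)v+v^2$.*

*Proof.* Assume $R(A)<\infty$ and fix $1<x<\varphi$. Start with a negative request. Repeatedly tile the holder negatively and offer a negative right probe $x$ times as long. A rejection gives tail $x$. Under continued acceptance, the left tail follows $t\mapsto(1+t)/x$ and tends to $1/(x-1)>\varphi$. After scaling and reflection, we therefore reach a negative unit holder with a right tail of at least $x$.

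Tile this holder positively and offer a positive left probe $J$ of length $1/v$. If $J$ is rejected, a positive unit probe on the right gives $w(P)=2+1/v$ against reward $1$. So $J$ is accepted.

Tile $J$ negatively and offer a negative left probe of length $1+v$. If it is accepted, tile it positively and offer an equally long positive left probe. This gives $w(P)=(2+1/v)(1+v)$ against reward $1+v$. So the negative probe is rejected.

The reward is now $1/v$, and there is a packing of weight at least $(1+v)+1/v+1+x$. Let $x\uparrow\varphi$. ∎

## 4. The SHADOW Mechanism

We first apply Han's filter. A positive request that conflicts with an earlier kept positive is relabelled negative. The kept positives $P'$ are feasible, and $P'=P$ whenever $P$ is feasible. In Sections 4–6 and Appendix A, labels are those after filtering. Let $\Pi$ be the union of the positives seen so far, including the current request if it is positive.

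Each holder $J$ carries an interval $T(J)\supseteq J$, its *claim*. A side of $J$ is *sealed* if $J$ is positive or if $T(J)$ extends beyond $J$ on that side. The *level* $k(J)\in\{0,1,2\}$ is the number of sealed sides. Put
$$m(J)=\varphi^{k(J)}w(J).$$
These data determine two further half-open intervals:

- The *reach* $E(J)$ is $T(J)$ extended by $\alpha\,m(J)$ on each unsealed side.
- The *shadow* $S(J)$ is $J$ extended by $\varphi\,m(J)$ on both sides.

**Algorithm 1 (SHADOW).** When $I$ arrives, let $D$ be the set of holders that conflict with it.

1. If $I$ is negative and $I\subseteq\bigcup_{J\in D}S(J)$, reject $I$.
2. If $I$ is positive and $I\subseteq\bigcup_{J\in D}E(J)$, reject $I$. For each $J\in D$, replace $T(J)$ by $T(J)\cup(I\cap E(J))$.
3. Otherwise accept $I$ and revoke $D$. Let $T(I)$ be the smallest interval containing $I$ and $\Pi\cap\bigcup_{J\in D}T(J)$.

The set formed in step 2 is an interval because $I\cap E(J)$ is an interval that meets $J$.

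**Lemma 2 (Seals).** *The claims of the holders always cover $\Pi$. A positive arrival that meets a holder $J$ has no point beyond $T(J)$ on a sealed side.*

*Proof.* Step 2 places all of $I$ in claims. Step 3 covers $I$ and every point of $\Pi$ in a revoked claim. This proves the first assertion.

On a sealed side, $\Pi$ contains a nonempty end segment of $T(J)$. Indeed, if the claim extends beyond $J$ there, its end was created in step 2 or 3 as the end of an interval contained in $\Pi$. Otherwise $J$ is positive and supplies the segment itself. An interval that meets $J$ and passes this end also meets the segment. A new positive cannot do so, because the positives are disjoint. ∎

## 5. Why Claims Give Optimal Consistency

**Theorem 5 (Claim capacity).** *Every holder satisfies $|T(J)|\le m(J)$ at all times. Hence $w(P')\le d\,\mathrm{ALG}$ on every input.*

*Proof.* We use induction over arrivals. Note that the bound implies $T(J)\subseteq E(J)\subseteq S(J)$.

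*Rejections.* A claim of level $0$ equals $J$ and gains at most $\alpha w(J)$ on each newly sealed side. The bound persists because $1+\alpha=\varphi$ and $1+2\alpha<\varphi^2$. A claim of level $1$ that changes gains at most $w(J)$ and moves to level $2$, and $\varphi+1=\varphi^2$. A claim of level $2$ does not change.

*Acceptances.* Choose a *witness* $u\in I$ that lies outside every shadow of $D$ if $I$ is negative, and outside every reach of $D$ if $I$ is positive. Put $w_L=u-s(I)$ and $w_R=f(I)-u$.

Each $J\in D$ lies, together with its claim, on one side of $u$. Suppose it lies on the left. Since $J$ meets $I$, we have $w_L>u-f(J)$. If $I$ is positive, Lemma 2 shows that the side of $J$ facing $u$ is unsealed. The choice of $u$ therefore gives
$$w_L>\varphi\,m(J)\ \text{ if $I$ is negative},\qquad w_L>\alpha\,m(J)\ \text{ if $I$ is positive}. \tag{4}$$
The same holds with $w_R$ for conflicts on the right of $u$.

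The claim of a left conflict meets $I$, lies to the left of $u$, and has length at most $m(J)$. It thus protrudes from $I$ by at most $m(J)$ on the left and not at all on the right. Right conflicts are symmetric. Since $w_L+w_R=w(I)$, (4) gives
$$|T(I)|\le(1+\alpha)w(I)\ \text{ if $I$ is negative},\qquad |T(I)|\le(1+\varphi)w(I)\ \text{ if $I$ is positive}.$$
A negative $I$ has either $T(I)=I$ or level at least $1$. A positive $I$ has level $2$. In every case $|T(I)|\le m(I)$.

Finally, Lemma 2 gives $w(P')=|\Pi|\le\sum_J|T(J)|\le\varphi^2\,\mathrm{ALG}$. ∎

The family $P'$ is the output of Karavasilis's Naive algorithm, so $w(P')\ge\mathrm{OPT}-\eta_K$, where $\eta_K$ is the prediction error of Karavasilis (2025, Theorem 3.5). SHADOW therefore keeps Han's error guarantee $\mathrm{OPT}\le d\,\mathrm{ALG}+\eta_K$.

## 6. Exact Robustness and Smaller Budgets

**Theorem 6 (Shadow cover).** *The shadows of the holders cover every request seen so far. Hence $\mathrm{OPT}\le(4\varphi+3)\,\mathrm{ALG}$.*

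*Proof.* A rejected request is covered because reaches lie in shadows. A holder's level never decreases, so its shadow never shrinks.

Now let $I$ replace $J$. By (4), $m(I)>\varphi\,m(J)$, using $m(I)\ge w(I)$ if $I$ is negative and $m(I)=\varphi^2w(I)$ if it is positive. Since $J$ meets $I$, the shadow $S(J)$ protrudes from $I$ on either side by at most
$$w(J)+\varphi\,m(J)\le\varphi^2m(J)<\varphi\,m(I).$$
Thus $S(J)\subseteq S(I)$, and the cover is preserved.

Each shadow has length at most $(1+2\varphi^3)w(J)=(4\varphi+3)w(J)$, and $\mathrm{OPT}$ is at most the measure of the union of all requests. ∎

*Proof of Theorem 1.* Theorems 5 and 6 give $C\le d$ and $R\le\beta$. The lower bounds (1) give both equalities and the stated equivalence. ∎

### 6.1 A tradeoff that is optimal at both ends

Algorithm 1 can be run with other reaches and shadows. Longer reaches prevent large losses in length when a positive is accepted. Off-centre shadows then cover the input with less total length.

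**Theorem 7 (Attainable guarantees).** *For every $B\in[M,\beta]$, some deterministic algorithm satisfies $\mathrm{OPT}\le B\,\mathrm{ALG}$ and $w(P')\le U(B)\,\mathrm{ALG}$ on every input. Moreover, $U(B)<M$ when $B>M$.*

The proof is in Appendix A.

**Corollary 1 (An exact arc against the advice).** *Let $v_0>0$ solve $v_0^2+v_0=2\varphi$. For every $B\ge r(v_0)\approx7.815$, the minimum of $C^{\rm adv}(A)$ over deterministic algorithms with $R(A)\le B$ is $U(B)$.*

*Proof.* For $v_0\le v\le\varphi$, (3) gives $r(v)=1+(\varphi+2)v+v^2$ and $z(v)=1$, so $U(r(v))=2+1/v$. Theorem 7 attains this value. If $C^{\rm adv}(A)<2+1/v$, Proposition 1 with a slightly larger parameter gives $R(A)>r(v)$. For $B\ge\beta$, use (1) and Theorems 5 and 6. ∎

## 7. Randomization and Guarantees in Expectation

Let $O_t$ be the optimum of the first $t$ requests and $a_t$ the held length after arrival $t$, with $O_0=a_0=0$.

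### 7.1 Almost-sure robustness

**Theorem 8 (One coin approaches two).** *For $B>23$, an algorithm that uses one fair coin is $B$-robust on every execution and has $C_{\exp}\le2+26/(B-23)$.*

Put $\epsilon=1/(B-10)$. When $I$ arrives at time $t$, let $W$ be the total length of its conflicting holders. The coin selects one of two policies:

- **Keep** accepts $I$ exactly when $w(I)\ge2W$ and, in addition, either $I$ is positive or $a_{t-1}<\epsilon O_t$.
- **Switch** uses the same rule, but also accepts every positive $I$ with $w(I)\ge\epsilon O_t$.

Both policies revoke only the conflicts of an accepted request.

*Proof.* We use a standard charging bound. Let $\mathcal F$ be feasible, and suppose each of its members is shorter than twice the total length of the members of a family $\mathcal H$ that it meets. Then
$$w(\mathcal F)\le5\,w(\mathcal H). \tag{5}$$
To see this, split each length in $\mathcal F$ among those members of $\mathcal H$, in proportion to their lengths. A member $J$ receives at most $w(J)$ from requests inside it. At most two other requests meet $J$, and each contributes less than $2w(J)$. A request that itself belongs to $\mathcal H$ satisfies the hypothesis automatically.

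*Robustness.* For either policy, let $\tau$ be the last time with $a_\tau\ge\epsilon O_\tau$. The extra rule of Switch is not used after $\tau$, since it would restore this inequality. Each later acceptance therefore raises the held length by at least $w(I)/2$. It follows that $a_{t-1}\le a_t<\epsilon O_t$ for $t>\tau$, so every later rejection has $w(I)<2W$.

Let $\mathcal H$ consist of the holders at time $\tau$ and all requests accepted later. Then $w(\mathcal H)\le2\,\mathrm{ALG}$. Applying (5) to the optimal requests that arrive after $\tau$ gives
$$\mathrm{OPT}\le O_\tau+10\,\mathrm{ALG}\le(1/\epsilon+10)\,\mathrm{ALG}=B\,\mathrm{ALG}.$$

*Consistency.* Suppose the labels are perfect. Call a positive *long* if its length is at least $\epsilon\,\mathrm{OPT}$, and *short* otherwise. Switch accepts every long positive. It never revokes one, because other positives do not conflict with it and no negative is accepted while it is held. So Switch earns at least the total length of the long positives.

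If Keep accepts no negative, it earns $w(P)$. Otherwise let $K$ be the last negative it accepts, and let $\mathcal H$ be the family it accepted before $K$. The held length just before $K$ is below $\epsilon\,\mathrm{OPT}$, so $w(\mathcal H)\le2\epsilon\,\mathrm{OPT}$. Every short positive belongs to one of three groups.

1. Those accepted after $K$. They are held at the end.
2. Those that meet $K$. Their total length is at most $w(K)+2\epsilon\,\mathrm{OPT}$.
3. The rest. Each lies in $\mathcal H$ or was rejected with all its conflicts in $\mathcal H$. By (5), their total length is at most $10\epsilon\,\mathrm{OPT}$.

If $K$ survives or is replaced by a long positive, Keep earns at least $w(K)$ beyond the first group. If a short positive replaces $K$, then $w(K)\le\epsilon\,\mathrm{OPT}$. Either way, Keep earns at least the total short length minus $13\epsilon\,\mathrm{OPT}$.

Averaging the two policies gives $\mathbb E[\mathrm{ALG}]\ge(1-13\epsilon)\mathrm{OPT}/2$, which is the stated bound. ∎

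### 7.2 Expected robustness

**Theorem 9 (Consistency near one).** *For $B>M+1$, there is an algorithm with $R_{\exp}\le B$ that satisfies both*
$$C_{\rm as}\le1+\frac1{B-M-1}\qquad\text{and}\qquad C_{\exp}\le1+\frac{M}{B^2-MB-M}.$$
*Every algorithm with $R_{\exp}\le B$ has $C_{\rm as}\ge1+1/(B-1)$.*

*Proof.* Put $\epsilon=1/(B-M)$, and let $N_t$ be the length of the positives kept by the filter up to time $t$. Call $t$ *trusted* if $N_t\ge\epsilon O_t$.

The policy **Guard** discards its holders at the start of each maximal run of trusted or of untrusted times. In a trusted run it accepts exactly the kept positives. In an untrusted run it follows a fresh copy of LR. Our algorithm runs Guard with probability $M/B$, and otherwise accepts exactly the kept positives throughout.

If $\tau\ge0$ is the last trusted time, then
$$\mathrm{OPT}\le O_\tau+M\,\mathrm{ALG}_{\rm Guard}\le(B-M)\,w(P')+M\,\mathrm{ALG}_{\rm Guard}=B\,\mathbb E[\mathrm{ALG}].$$

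Under perfect labels the final time is trusted. Guard holds every positive that arrives after the last untrusted time, so it misses at most $\epsilon\,\mathrm{OPT}$. Hence $1/C_{\rm as}\ge1-\epsilon$ and $1/C_{\exp}\ge1-\epsilon M/B$, as claimed.

For the lower bound we use the two inputs from Han's Proposition L.2. Fix $x>B-1$. Offer the positive $[0,1)$ and then the negative $[\frac12,\frac12+x)$. If $[0,1)$ is still held almost surely, a final negative $[-\frac12,\frac12)$ gives optimum $1+x>B$ against reward at most $1$. So $[0,1)$ is lost with positive probability. A final positive $[1,1+x)$ then gives perfect labels and, on that event, ratio at least $(1+x)/x$. Let $x\downarrow B-1$. ∎

Theorems 1, 8 and 9, together with (2), prove Theorem 3.

## 8. Discussion

The deterministic frontier is now exact at $B=\varphi^3$ and for all $B\ge4\varphi+3$. We have not determined $C^*(B)$ strictly between these budgets, where Theorem 2 leaves a factor of at most $1.15$.

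Corollary 1 is exact on part of that range, but only for $C^{\rm adv}$. Its lower bound uses a tail of negative requests that the positives need not cover. Making those labels perfect can require further positives, which the algorithm may collect. Whether an algorithm can exploit this to separate $C$ from $C^{\rm adv}$ is open. The leading constants in the two $\Theta(\cdot)$ entries of Theorem 3 are also open.

# Technical Appendix

## A. Off-centre shadows: proof of Theorem 7

### A.1 Constants

Fix $v\in[\alpha,\varphi]$ with $r(v)=B$. Write $r=r(v)$ and $z=z(v)$, and put
$$q=1/v,\qquad Y=1+v,\qquad X=\alpha(1+Y),\qquad \mu=\alpha^2r,\qquad \nu=\alpha r-1.$$
Then $\mu+\nu=r-1$ and $1+\nu=\varphi\mu$. Also put
$$(p_0,e_0)=(v,\ \varphi^2v),\qquad (p_1,e_1)=\Big(\frac{1+q}z,\ \frac{1+X}z\Big).$$

**Lemma A.1.** *We have*
$$q\le z\le\varphi\le X\le Y\le\mu\le\nu,\qquad \varphi v\le\mu,\qquad \varphi^2v\le\nu, \tag{6}$$
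*and, for $i=0,1$,*
$$e_i\le\nu,\qquad v(1+p_i)\le\nu,\qquad e_i+v(1+p_i)\le r-1. \tag{7}$$

*Proof.* The inequalities $r\ge\varphi+\varphi^3v$ and $v\ge\alpha$ give
$$\nu\ge\varphi^2v,\qquad \mu\ge\alpha+\varphi v\ge Y,\qquad r-1-v\ge\alpha+2\varphi v\ge2+v.$$
The last of these yields $z\le\varphi$. Next, $r\ge\varphi^3$ gives $\mu\le\nu$, and $Y\ge\varphi$ gives $\varphi\le X\le Y$.

If $v\ge1$, then $q\le1\le z$. If $v<1$, the first term of $r(v)$ is the larger one, so $vz\ge\varphi v(2+v)/(\alpha+2\varphi v)\ge1$. This proves (6).

For $i=0$, (7) follows from $1+v\le\varphi^2$, from $\varphi^2v\le\nu$, and from the second term of $r(v)$.

For $i=1$, use $1/z\le\alpha(r-Y)/(1+Y)$ and $v(1+p_1)=v+Y/z$. Since $X\le Y$, we get $e_1\le\alpha(r-Y)\le\nu$. Since $1+X+Y=\varphi(1+Y)$, we get $e_1+v(1+p_1)\le v+r-Y=r-1$. Finally, the inequality $v+\alpha Y(r-Y)/(1+Y)\le\nu$ is equivalent to $r\ge\varphi Y+\alpha Y^2$. This holds because
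$$\varphi+\varphi^3v-\varphi Y-\alpha Y^2=\alpha(v-\alpha)(\varphi-v)\ge0.\qquad∎$$

Set $x_i=\max\{e_i,\mu\}$ and $y_i=r-1-x_i$. By (6) and (7),
$$x_i,y_i\in[\mu,\nu],\qquad x_i\ge e_i\ge p_i,\qquad y_i\ge v(1+p_i). \tag{8}$$

### A.2 The policy

The *margins* of an interval containing $J$ are its protrusions from $J$ on the two sides, divided by $w(J)$. We run Algorithm 1 with new reaches and shadows. A reach still agrees with the claim on sealed sides, and Lemma 2 still holds.

For a negative holder, use the table below. Pairs list the side that was sealed earlier first, with ties going to the left. The last column is a bound that we shall prove.

| Level | Reach margin on unsealed sides | Shadow margins | Claim margins at most |
|---|---|---|---|
| 0 | $q$ | $(\varphi,\varphi)$ | $(0,0)$ |
| 1 | $z$ | $(X,Y)$ | $(q,0)$ |
| 2 | none | $(\nu,\mu)$ | $(q,z)$ |

When a positive $I$ is accepted, take a witness $u$ and put $t=w_L/w(I)$. By Lemma 2, every conflict is unsealed on the side facing $u$, so it has level $0$ or $1$. At most one conflict starts before $I$. Let $i$ be its level, with $i=0$ if there is none. Define $j$ in the same way from the conflict that ends after $I$. The left and right shadow margins of $I$ are
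$$x=tx_i+(1-t)y_j,\qquad y=ty_i+(1-t)x_j. \tag{9}$$
We shall prove that its claim margins are at most $(tp_i,\ (1-t)p_j)$.

These claim bounds, with (6) and (8), imply $E(J)\subseteq S(J)$ for every holder. They also imply that a holder with claim margins $(p,p')$ and shadow margins $(x,y)$ satisfies
$$1+x\le\varphi y,\qquad 1+y\le\varphi x,\qquad v(1+p)\le y,\qquad v(1+p')\le x. \tag{10}$$

The first two inequalities are equalities at level $0$. At level $1$ they follow from $1+X\le1+Y=\varphi X\le\varphi Y$. In all other cases $x,y\in[\mu,\nu]$, and they follow from $1+\nu=\varphi\mu$.

For a negative holder, the last two inequalities follow from $v\le\varphi\le X$, $v(1+q)=Y\le\mu$ and $v(1+z)\le\varphi^2v\le\nu$. For a positive holder, (8) and $x_j\ge\mu\ge v$ give $y\ge tv(1+p_i)+(1-t)v\ge v(1+p)$. The bound on $x$ is symmetric.

### A.3 The induction

We show over arrivals that the claim bounds hold and that the shadows cover every request.

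**Rejection.** The rejected request lies in the shadows. Claims grow only within reaches, so the claim bounds persist because $q\le z$. By (6), a rise in level does not shrink a shadow.

**Acceptance of a negative $I$.** Let $J$ be a conflict to the left of the witness, with left and right margins as in (10). Its whole shadow lies to the left of the witness, and $w_L>y\,w(J)$. By (10), its claim protrudes from $I$ by at most $(1+p)w(J)\le q\,w_L$. Its shadow protrudes by at most $(1+x)w(J)\le\varphi\,w_L$.

Right conflicts are symmetric. Hence both claim margins of $I$ are at most $q$. Both shadow margins of $I$ are at least $\varphi$, so its shadow contains all the revoked shadows.

**Acceptance of a positive $I$.** Scale so that $w(I)=1$. By symmetry it suffices to bound protrusions on the left. Let $J$ be a conflict, and let $x$ be given by (9).

Suppose first that $J$ starts before $I$. Then $J$ lies to the left of $u$ and has level $i$. If $i=0$, then $w(J)<tv$. If $i=1$, then $w(J)<t/z$ and $J$ is sealed on the left. Since $J$ meets $I$, in both cases its claim protrudes by at most $tp_i$ and its shadow by at most $te_i\le x$.

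Suppose instead that $J$ starts inside $I$. We have $w(J)<v$ at level $0$, and $w(J)<1/z\le1$ at level $1$. Its shadow therefore protrudes by at most $\max\{\varphi v,Y\}\le\mu\le x$. Its claim protrudes on the left only if $J$ is sealed there. In that case $J$ lies to the left of $u$ and has level $1$, so $t\ge(1+z)w(J)$. The protrusion is then at most $tq/(1+z)\le t\min\{p_0,p_1\}$, where we used $q^2\le1+q\le1+z$. This completes the induction.

Every shadow has length at most $r\,w(J)$, so $\mathrm{OPT}\le B\,\mathrm{ALG}$. Since $p_0,p_1\le1+q\le q+z$, every claim has length at most $(1+q+z)w(J)=U(B)\,w(J)$. Lemma 2 then gives $w(P')\le U(B)\,\mathrm{ALG}$. If $B>M$, then $q<\varphi$ and $z\le\varphi$, so $U(B)<1+2\varphi=M$. ∎

## B. The factor 1.15 in Theorem 2

By (1), it suffices to show that $U\le1.15\max\{d,G\}$. The fraction in $z(v)$ is the minimum of
$$\frac{\varphi(2+v)}{\alpha+2\varphi v}\qquad\text{and}\qquad\frac{\varphi(2+v)}{v(\varphi^2+v)}.$$
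Both decrease in $v$, so $U$ is nonincreasing. On $[M,6.5]$ the first expression applies and $v=(B-\varphi)/\varphi^3$, so $U$ is convex there. Direct evaluation gives
$$U(M)<4.24,\qquad U(5.5)<3.41,\qquad U(6.5)<3.05,\qquad U(6.7)<3.$$

The function $G$ is decreasing and convex, since $G'(B)=-(\sqrt B-1)^{-3}$. Its tangent at $4.84$ exceeds $3.71$ at $M$ and $2.97$ at $5.5$. Its tangent at $6.25$ equals $3$ at $5.5$ and exceeds $2.70$ at $6.5$.

On each of $[M,5.5]$ and $[5.5,6.5]$, $U$ is therefore below $1.15$ times a tangent of $G$ at both endpoints. By convexity, $U\le1.15\,G$ throughout both intervals. On $[6.5,6.7]$ we have $U<3.05<1.15\,G(6.7)$. For $B\ge6.7$ we have $U<3<1.15\,d$. ∎
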